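# The optimal dimension of small-noise nonlinear filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurisaki's cumulant tower approximates the conditional mean of a $d$-dimensional diffusion with system noise $\varepsilon$ to within $O_P(\varepsilon^{2N+2})$, using about $d^{2N+2}/(2N+2)!$ variables. We reach the same accuracy, in every $L^p$ and uniformly on a finite time interval, with $\binom{d+N}{d}-1\sim d^N/N!$ variables and precomputed coefficients. This number is exactly optimal: for a generic model, no smooth recursive filter with fewer variables has root-mean-square error $O(\varepsilon^\gamma)$ for any $\gamma>2N$. The upper bound extends to small observation noise.

## 1. Introduction

### 1.1 The model

Fix $T>0$ and $x_0\in\mathbb R^d$. For $0<\varepsilon\le\delta\le1$ consider
$$
dX_t=a(t,X_t)\,dt+\varepsilon b(t,X_t)\,dV_t,\qquad dY_t=h(t,X_t)\,dt+\delta\,dW_t,
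$$
where $X_0=x_0$, $Y_0=0$, and $V,W$ are independent Brownian motions of arbitrary dimensions.

**Assumption (A).** The coefficients are measurable in $t$, smooth in $x$, and may depend on $(\varepsilon,\delta)$. The following hold uniformly in $(t,\varepsilon,\delta)$:

- $a(t,0)$, $b(t,0)$ and all $x$-derivatives of $a,b$ of positive order are bounded;
- $h$ and each of its $x$-derivatives have at most polynomial growth.

Let $\pi_t$ be the conditional law of $X_t$ given the observation $\sigma$-field $\mathcal Y_t$. Write $m_t$ for its mean and $\kappa_\alpha(t)$ for its cumulants, where $\alpha$ is a multi-index of *rank* $|\alpha|\ge1$. Put
$$
\eta=\varepsilon^2,\qquad \lambda=\varepsilon/\delta,\qquad \rho=\varepsilon^2/\delta,\qquad M_N=\binom{d+N}{d}-1 .
$$
Then $\eta\le\rho\le\varepsilon\le\delta$, and $M_N$ is the number of cumulants of rank at most $N$.

The model of Kurisaki [3] is contained in the case $\delta=1$. His diffusion coefficient vanishes at $\varepsilon=0$ and so has the form $\varepsilon b$. His observation covariance $R(t)$ is removed by multiplying $dY$ by $R(t)^{-1/2}$. His auxiliary model with fixed $\lambda\in(0,1)$ corresponds to $\delta=\varepsilon/\lambda$.

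### 1.2 Previous results

Kurisaki justified the small-system-noise expansion in probability [1] and found finite-dimensional recursions for it [2]. To my knowledge, the best dimension bound is given by his cumulant tower [3]. At degree $n$ it computes $m_t$ with error $O_P(\varepsilon^{n+1})$ using
$$
\binom{d+n+2}{n+1}-n-2=M_1+\dots+M_{n+1}
$$
scalar variables. Kurisaki and Takeda [4] implement the second-order expansion with $O(d^3)$ variables and leave a lower-dimensional approximation for future work.

Truncating moments or cumulants is a classical way to construct filters [5, 6]. Picard [7] analysed the extended Kalman filter under small noise. Without observations, Grima [8] studied the order of accuracy of such closures in chemical kinetics. Nonexistence theorems for *exact* finite-dimensional filters go back to [9, 10]. I know of no earlier determination of the dimension needed for a given order in $\varepsilon$.

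### 1.3 New results

**Theorem 1 (upper bound).** Assume (A) and let $N\ge1$. The explicit equation (9) below, driven by $Y$, has a solution $Z_t\in\mathbb R^{M_N}$ such that
$$
\Big\|\sup_{t\le T}\big|\kappa_\alpha(t)-\delta^{|\alpha|-1}Z_\alpha(t)\big|\Big\|_{L^p}\le C_p\,\delta^{|\alpha|-1}\Big(\frac{\varepsilon^2}{\delta}\Big)^{N+1}\tag{1}
$$
for all $1\le|\alpha|\le N$, $p<\infty$ and $0<\varepsilon\le\delta\le1$. For $\delta=1$ the error is $O(\varepsilon^{2N+2})$.

The coefficients of (9) use the solution of a deterministic ODE in $\mathbb R^{M_{N+1}}$, which can be precomputed. A variant with $M_{N+1}$ variables needs no such ODE and also satisfies (1).

For $\delta=1$ the numbers of variables compare as follows.

| $d$ | error | tower [3] | Theorem 1 | Theorem 1, no precomputed ODE |
|---|---|---|---|---|
| 3 | $\varepsilon^4$ | 65 | **3** | 9 |
| 3 | $\varepsilon^6$ | 203 | **9** | 19 |
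| 10 | $\varepsilon^4$ | 1360 | **10** | 65 |
| 10 | $\varepsilon^6$ | 12369 | **65** | 285 |

For fixed $\lambda$, the error $\varepsilon^{N+1}$ is reached with $M_N$ (or $M_{N+1}$) variables instead of $M_1+\dots+M_{N+1}$.

For the lower bound let $\delta=1$. A *filter of dimension $D$* is a family
$$
dU_t=F^\varepsilon(t,U_t)\,dt+G^\varepsilon(t,U_t)\,dY_t,\qquad U_t\in\mathbb R^D,\qquad \tilde m_t=\Psi^\varepsilon(t,U_t),
$$
with $U_0$ deterministic.

- It is *Lipschitz* if $U_0$, the values of $F^\varepsilon,G^\varepsilon,\Psi^\varepsilon$ at $U=0$, and their Lipschitz constants in $U$ are bounded uniformly in $(t,\varepsilon)$.
- It is *smooth* if, in addition, each $U$-derivative of positive order is uniformly bounded.

The dependence on $(t,\varepsilon)$ need only be measurable, so any amount of precomputation is allowed. For $\delta=1$, the filter (9) is smooth.

Fix any positive dimensions of $X,V,Y$. Let $\mathscr M$ be the Fréchet space of triples $(a,b,h)\in C_b^\infty$ that depend only on $x$.

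**Theorem 2 (lower bound).** There is a dense $G_\delta$ set $\mathscr G\subset\mathscr M$ such that the following holds for every model in $\mathscr G$, every $N\ge1$ and every $\gamma>2N$. A filter has dimension $D\ge M_N$ if either

1. it is Lipschitz and $\|\tilde m_t-m_t\|_{L^p}\le C_{t,p}\,\varepsilon^\gamma$ for all $t\le T$ and $p<\infty$; or
2. it is smooth and $\|\tilde m_t-m_t\|_{L^2}\le C_t\,\varepsilon^\gamma$ for all $t\le T$.

**Corollary.** For a model in $\mathscr G$ and $2N<\gamma\le2N+2$, the least dimension of a smooth filter that computes the conditional mean with $L^2$ error $O(\varepsilon^\gamma)$ is exactly $\binom{d+N}{d}-1$.

The constants depend on $T$, $N$ and the model. Optimality is claimed only for $\delta=1$.

### 1.4 Conventions

From now on, a random variable or process is $O(r)$ if, for every $p<\infty$, its $L^p$ norm is at most $C_pr$, uniformly in $t,\varepsilon,\delta$. Such bounds multiply and are preserved by conditional expectation. "By Gronwall" refers to the usual $L^p$ argument combining the Burkholder–Davis–Gundy and Gronwall inequalities.

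All series in $u\in\mathbb R^d$ are formal, and statements about them are coefficientwise. We write $\psi^+=\psi-\psi(0)$. Let $\mathcal J$ be the space of polynomials $\sum_{1\le|\alpha|\le N}z_\alpha u^\alpha/\alpha!$, identified with $\mathbb R^{M_N}$. We write $[\psi]\in\mathcal J$ for the part of $\psi$ of degrees $1,\dots,N$. Finally, $\Sigma=bb^\top$, and time arguments of coefficients are often omitted.

## 2. The size of conditional cumulants

The following estimate is an $L^p$ form of the high-rank vanishing theorem of [3]. The proof integrates by parts in directions that leave the observation fixed, as in the partial Malliavin calculus of Bismut and Michel [11]. For unconditional cumulants computed by integration by parts, see [12].

**Proposition 3.** For every $\alpha\neq0$ there is a bounded deterministic $c_\alpha=c_\alpha(t,\varepsilon,\delta)$ such that
$$
\kappa_\alpha(t)=\varepsilon^{2|\alpha|-2}\big(c_\alpha+O(\varepsilon)\big).
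$$

**Proof.** Fix $t$; all constants below are uniform in $t$. Work on the Wiener space of $(V,W)$ on $[0,t]$, with Hilbert space $\mathfrak h=\mathfrak h_V\oplus\mathfrak h_W$ of square-integrable functions. Let $\mathrm D$ be the Malliavin derivative and $\mathrm D^*$ the divergence. We use the following standard facts for Hilbert-valued functionals and $p\ge2$ (see [13, Chapter 1]):
$$
\mathrm D\mathrm D^*U=U+\mathrm D^*\mathrm DU,\qquad \|\mathrm D^*U\|_p\le C_p(\|U\|_p+\|\mathrm DU\|_p),\qquad \|F-\mathbb EF\|_p\le C_p\|\mathrm DF\|_p. \tag{2}
$$

Call a Hilbert-valued family $F\in\mathbb D^\infty$ *slow* if $\mathrm D^jF=O(\varepsilon^j)$ for all $j\ge0$. Products and contractions of slow families are slow. If $F$ is slow, so is $\varepsilon^{-1}\mathrm DF$. If $U$ is slow and $\mathfrak h$-valued, the first two relations in (2) show that $\varepsilon\mathrm D^*U$ is slow.

The variables $X_r$, $r\le t$, are slow uniformly in $r$. Indeed, by [13, Theorem 2.2.2], $\varepsilon^{-j}\mathrm D^jX$ solves a linear SDE with coefficients $\nabla a(X)$ and $\varepsilon\nabla b(X)$. Its initial and forcing terms are polynomials in $\varepsilon$, in $b(X)$, in derivatives of $a,b$ at $X$, and in the $\varepsilon^{-i}\mathrm D^iX$ with $1\le i<j$. Induction and Gronwall give the claim. By the chain rule, $h(\cdot,X_\cdot)\in\mathfrak h_W$ is slow. Since $\varepsilon\le\delta$, the random Hilbert–Schmidt operator
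$$
K=\delta^{-1}\mathrm D\,h(\cdot,X_\cdot):\mathfrak h_V\to\mathfrak h_W
$$
is also slow.

*Step 1: conditional integration by parts.* The variables $Y(w)=\delta^{-1}\int_0^tw\cdot dY$, $w\in\mathfrak h_W$, generate $\mathcal Y_t$, and $\mathrm DY(w)=(K^*w,w)$. For deterministic $v\in\mathfrak h_V$ put $U=(v,-Kv)$. Then $\langle\mathrm DY(w),U\rangle=0$ for all $w$.

Testing against smooth bounded functions of finitely many $Y(w)$ gives
$$
\mathbb E[G\,\mathrm D^*U\mid\mathcal Y_t]=\mathbb E[\langle\mathrm DG,U\rangle\mid\mathcal Y_t],\qquad G\in\mathbb D^\infty .
$$
Let $\operatorname{cum}$ denote the joint cumulant given $\mathcal Y_t$. Apply this identity coefficientwise to $G=\exp(\sum_i u_iG_i)$, divide by $\mathbb E[G\mid\mathcal Y_t]$, and extract the coefficient of $u_1\cdots u_k$. This yields
$$
\operatorname{cum}(\mathrm D^*U,G_1,\dots,G_k)=\sum_{i=1}^k\operatorname{cum}(G_1,\dots,\langle\mathrm DG_i,U\rangle,\dots,G_k).\tag{3}
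$$

*Step 2: a decomposition.* Let $F$ be slow and real, and put $\bar K=\mathbb EK$. The subspaces $\{(v,-\bar Kv)\}$ and $\{(\bar K^*w,w)\}$ are orthogonal complements in $\mathfrak h$. Hence
$$
\varepsilon^{-1}\mathbb E\,\mathrm DF=(v,-\bar Kv)+(\bar K^*w,w)
$$
with deterministic $v,w$ of bounded norm. Define
$$
U=(v,-Kv),\qquad \mu=\mathbb EF+\varepsilon\big(Y(w)-\mathbb EY(w)\big),\qquad R=F-\mu-\varepsilon\mathrm D^*U .
$$
All three are slow, and $\mu$ is $\mathcal Y_t$-measurable. We have $\mathbb ER=0$. Since $\mathbb E\,\mathrm D\mathrm D^*U=\mathbb EU$, we also have $\mathbb E\,\mathrm DR=0$. Applying the last inequality in (2) twice gives $R=O(\varepsilon^2)$.

*Step 3: induction.* We show that for slow real $F_1,\dots,F_r$,
$$
\operatorname{cum}(F_1,\dots,F_r)=\varepsilon^{2r-2}(c+O(\varepsilon))
$$
with $c$ bounded and deterministic. For $r=1$ this follows from (2).

For $r\ge2$, decompose each $F_i$ as in Step 2. The $\mathcal Y_t$-measurable parts do not contribute, so
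$$
\operatorname{cum}(F_1,\dots,F_r)=\operatorname{cum}(R_1,\dots,R_r)+\sum_{i=1}^r\operatorname{cum}(R_1,\dots,R_{i-1},\varepsilon\mathrm D^*U_i,F_{i+1},\dots,F_r).
$$
The first term is $O(\varepsilon^{2r})$. By (3), each remaining term is $\varepsilon^2$ times a sum of cumulants of $r-1$ slow variables, because $\varepsilon\langle\mathrm DG,U_i\rangle=\varepsilon^2\langle\varepsilon^{-1}\mathrm DG,U_i\rangle$. This closes the induction. Taking the $F_i$ to be coordinates of $X_t$ proves the proposition. ∎

## 3. The cumulant hierarchy

Put $s_\alpha=\eta^{1-|\alpha|}\kappa_\alpha$. By Proposition 3, every $s_\alpha$ is $O(1)$. Define
$$
S_t(u)=\eta\log\pi_t(e^{u\cdot x/\eta})=\sum_{|\alpha|\ge1}s_\alpha(t)\frac{u^\alpha}{\alpha!},\qquad
\langle g\rangle_t(u)=\frac{\pi_t(g\,e^{u\cdot x/\eta})}{\pi_t(e^{u\cdot x/\eta})}.
$$

The innovation $I_t=\delta^{-1}\big(Y_t-\int_0^t\pi_r(h)\,dr\big)$ is a $\mathcal Y_t$-Brownian motion. For polynomials $f$, the Kushner–Stratonovich equation [14, Chapter 8] reads
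$$
d\pi_t(f)=\pi_t\big(a\cdot\nabla f+\tfrac\eta2\Sigma:\nabla^2f\big)dt+\delta^{-1}\big(\pi_t(fh)-\pi_t(f)\pi_t(h)\big)\cdot dI_t .
$$
Apply it coefficientwise to $e^{u\cdot x/\eta}$ and use Itô's formula for the logarithm. With $\mathcal H(x,u)=u\cdot a(x)+\frac12u\cdot\Sigma(x)u$, we obtain
$$
dS=\Big(\langle\mathcal H\rangle-\frac{\lambda^2}2\big|\langle h\rangle^+\big|^2\Big)dt+\rho\,\langle h\rangle^+\cdot dI,\qquad S_0=u\cdot x_0.\tag{4}
$$

We next express $\langle g\rangle$ in terms of cumulants. For a sequence $c=(c_\alpha)_{|\alpha|\ge1}$, let $c^{(1)}\in\mathbb R^d$ be its rank-one part. Define $T_k[g](c;u)$ by the formal identity
$$
\sum_{k\ge0}\zeta^kT_k[g](c;u)=\exp\Bigg(\sum_{|\nu|\ge1,\ |\beta+\nu|\ge2}c_{\beta+\nu}\,\zeta^{|\nu|-1}\frac{u^\beta\,\partial_x^\nu}{\beta!\,\nu!}\Bigg)g(x)\Bigg|_{x=c^{(1)}}.\tag{5}
$$
In particular $T_0[g](s;u)=g(\nabla S(u))$, understood as a Taylor series.

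Inspection of (5) gives a **weight rule**. The coefficient of $u^\beta$ in $T_k[g](c;u)$ is a finite linear combination of derivatives of $g$ at $c^{(1)}$, each multiplied by a monomial
$$
\prod_ic_{\alpha_i}\quad\text{with}\quad|\alpha_i|\ge2,\qquad\sum_i(|\alpha_i|-1)=|\beta|+k .
$$

**Lemma 4.** If $g$ and its derivatives have polynomial growth, then for every $n\ge0$,
$$
\langle g\rangle_t(u)=\sum_{k=0}^n\eta^kT_k[g](s(t);u)+O(\eta^{n+1}).
$$

**Proof.** Formally in $u$ and $v$,
$$
\langle e^{v\cdot(x-m)}\rangle(u)=\exp\Big(\frac{S(u+\eta v)-S(u)}\eta-v\cdot m\Big).
$$
This exponent is the one in (5) with $(c,\zeta,\partial_x)=(s,\eta,v)$. Thus, for polynomial $g$, we have exactly $\langle g\rangle=\sum_k\eta^kT_k[g](s;u)$, and the sum is finite.

For general $g$, fix $\beta$ and let $g_J$ be the Taylor polynomial of $g$ of degree $J$ at $m_t$. By (2), $X_t-m_t=O(\varepsilon)$, so $(g-g_J)(X_t)=O(\varepsilon^{J+1})$. The $u^\beta$ coefficient of $\langle g-g_J\rangle$ is $\eta^{-|\beta|}/\beta!$ times a joint conditional cumulant of this variable and coordinates of $X_t$. It is therefore $O(\varepsilon^{J+1-2|\beta|})$.

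Choose $J$ so large that this is $O(\eta^{n+1})$ and that the $u^\beta$ coefficients of $T_k[g]$ and $T_k[g_J]$ agree for $k\le n$. The finitely many terms $\eta^kT_k[g_J]$ with $k>n$ are $O(\eta^{n+1})$, since $s=O(1)$. ∎

Define a deterministic series $\bar S_t=\sum\bar s_\alpha(t)u^\alpha/\alpha!$ by
$$
\partial_t\bar S=\mathcal H(\nabla\bar S,u)-\frac{\lambda^2}2\big|h(\nabla\bar S)^+\big|^2,\qquad\bar S_0=u\cdot x_0.\tag{6}
$$
This is a triangular system of ODEs. Rank one is $\dot{\bar x}=a(\bar x)$. With $A=\nabla a(\bar x)$ and $H=\nabla h(\bar x)$, rank two is the Riccati equation
$$
\dot P=AP+PA^\top+\Sigma(\bar x)-\lambda^2PH^\top HP,\qquad P_0=0 .
$$
Its solution lies between $0$ and the solution for $\lambda=0$.

For $r\ge3$, the homogeneous part $\bar S^{(r)}$ of degree $r$ solves a linear equation. The linear term is $u\cdot(A-\lambda^2PH^\top H)\nabla\bar S^{(r)}$, and the forcing depends only on lower ranks. Hence each $\bar s_\alpha$ is uniformly bounded.

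**Lemma 5.** For every $\alpha$, $s_\alpha=\bar s_\alpha+O(\rho)$.

**Proof.** By (4), Lemma 4 with $n=0$, and $\eta\le\rho$, the series $S$ satisfies (6) up to terms $O(\rho)\,dt+O(\rho)\cdot dI$. We induct on the rank. In rank one, apply Gronwall, using that $a$ is Lipschitz.

In rank $r\ge2$, replace all lower ranks by their deterministic counterparts. This costs $O(\rho)\,dt$, because $s=O(1)$ and the coefficients have polynomial growth. If $r\ge3$, the difference $S^{(r)}-\bar S^{(r)}$ then solves a linear equation with bounded deterministic coefficients and $O(\rho)$ forcing, and Gronwall applies.

If $r=2$, let $\Pi=\nabla^2S(0)$ and $\Gamma=H^\top H$. Proposition 3 gives $\Pi=\bar\Pi+O(\varepsilon)$ with $\bar\Pi$ bounded and deterministic. Therefore
$$
\lambda^2(\Pi\Gamma\Pi-P\Gamma P)=\lambda^2\big((\Pi-P)\Gamma\bar\Pi+P\Gamma(\Pi-P)\big)+O(\lambda^2\varepsilon).
$$
Since $\lambda^2\varepsilon\le\rho$, the same linear argument applies. ∎

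## 4. The filter and the proof of Theorem 1

Choose a constant $L$ such that $|\bar s_\alpha(t)|\le L-1$ for $|\alpha|\le N+1$ and all $t,\varepsilon,\delta$. Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi(x)=x$ on $[-L,L]$. Extend $z\in\mathcal J$ to a sequence $z^\sharp$ by
$$
z^\sharp_\alpha=\begin{cases}\chi(z_\alpha),&|\alpha|=1,\\ \delta\,\chi(z_\alpha/\delta),&2\le|\alpha|\le N,\\ \rho^N\bar s_\alpha(t),&|\alpha|=N+1,\\0,&|\alpha|>N+1,\end{cases}\tag{7}
$$
and put
$$
\hat g(t,z;u)=\sum_{k=0}^N\delta^kT_k[g](z^\sharp;u).\tag{8}
$$
With all hats evaluated at $(t,Z_t)$, the filter is
$$
\boxed{\;dZ=\Big[u\cdot\hat a+\frac\rho2\,u\cdot\hat\Sigma u-\frac1{2\delta}|\hat h^+|^2\Big]dt+\frac1\delta\,[\hat h^+]\cdot\big(dY-\hat h|_{u=0}\,dt\big),\qquad Z_0=u\cdot x_0.\;}\tag{9}
$$
Its coefficients are bounded and Lipschitz in $z$, so it has a unique strong solution. When $\delta=1$, each of their $z$-derivatives is bounded uniformly in $\varepsilon$.

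**Example.** Let $N=1$ and $\delta=1$, and write $\tilde g=g+\frac{\varepsilon^2}2P_t:\nabla^2g$. Where the cutoff is inactive, (9) reads
$$
dZ=\tilde a(Z)\,dt+\varepsilon^2P_t\nabla\tilde h(Z)^\top\big(dY-\tilde h(Z)\,dt\big).
$$
This is a second-order Kalman-type filter with precomputed covariance. Its error is $O(\varepsilon^4)$.

**Proof of Theorem 1.** Put $y_\alpha=\delta^{1-|\alpha|}\kappa_\alpha=\rho^{|\alpha|-1}s_\alpha$. The generating series of these variables is $y(u)=S(\rho u)/\rho$. By (4),
$$
dy=\Big(u\cdot\langle a\rangle+\frac\rho2u\cdot\langle\Sigma\rangle u-\frac1{2\delta}|\langle h\rangle^+|^2\Big)dt+\langle h\rangle^+\cdot dI,\tag{10}
$$
where the brackets $\langle\cdot\rangle$ are evaluated at $\rho u$.

*Uniform Lipschitz bounds.* Let $\mathsf F(t,z)$ be the first square bracket in (9), and let $\mathsf G(t,z)=[\hat h^+]$. The map $z\mapsto z^\sharp$ is uniformly bounded and Lipschitz, and hence so is each coefficient of $\hat g$.

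All entries of $z^\sharp$ of rank at least two are bounded by $C\delta$. By the weight rule, every monomial in $\hat h^+$ contains such an entry. Thus the coefficients of $\hat h^+$ are bounded by $C\delta$. It follows that $\mathsf F$ and $\mathsf G$ are Lipschitz and $\delta^{-1}\mathsf G$ is bounded, uniformly in $t,\varepsilon,\delta$.

*Consistency.* We claim that $y_\alpha-[y]^\sharp_\alpha=O(\rho^{N+1})$ for every $\alpha$.

- If $|\alpha|\le N$, the two quantities differ only when $|s_\alpha|>L$, because $\rho\le\delta$. By Lemma 5, this event has probability at most $C_j\rho^j$ for every $j$.
- If $|\alpha|=N+1$, the difference is $\rho^N(s_\alpha-\bar s_\alpha)$, and Lemma 5 applies.
- If $|\alpha|\ge N+2$, the difference is $\rho^{|\alpha|-1}s_\alpha$, and Proposition 3 applies.

The weight rule gives $\eta^kT_k[g](s;\rho u)=\delta^kT_k[g](y;u)$. Lemma 4 and the claim therefore yield
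$$
\langle g\rangle_t(\rho u)=\hat g(t,[y_t];u)+O(\rho^{N+1}).\tag{11}
$$
Substitute (11) into (10). The error in the quadratic term is $\delta^{-1}O(\delta\rho^{N+1}+\rho^{2N+2})=O(\rho^{N+1})$. Hence
$$
d[y]=\big(\mathsf F(t,[y])+O(\rho^{N+1})\big)dt+\big(\mathsf G(t,[y])+O(\rho^{N+1})\big)\cdot dI .
$$

*Comparison.* Since $dY=\pi_t(h)\,dt+\delta\,dI$, equation (9) can be written as
$$
dZ=\mathsf F(t,Z)\,dt+\mathsf G(t,Z)\cdot dI+\delta^{-1}\mathsf G(t,Z)\cdot\big(\pi_t(h)-\hat h(t,Z;0)\big)dt .
$$
By (11) at $u=0$, the last drift is bounded by $C|Z-[y]|+O(\rho^{N+1})$, with $C$ deterministic. The initial values agree. Gronwall now gives $\sup_{t\le T}|Z_t-[y_t]|=O(\rho^{N+1})$, which is (1).

*The variant.* Use (9) with $N+1$ in place of $N$, and replace the third line of (7) by $0$. Every discarded entry of $y$ has rank at least $N+2$ and is $O(\rho^{N+1})$. The same proof gives (1). ∎

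By (11), the filter also gives $\pi_t(f)=\hat f(t,Z_t;0)+O(\rho^{N+1})$ for every smooth $f$ whose derivatives have polynomial growth.

## 5. Proof of Theorem 2

Now $\delta=1$, so $\rho=\lambda^2=\eta$. Fix $N$ and write $M=M_N$.

The proof uses the past–future factorization of realization theory; see [15] for a recent application to filtering. We show that at an intermediate time $\tau$ the cumulants of rank at most $N$ encode a nondegenerate Gaussian vector in $\mathbb R^M$. We then show that an accurate filter must store this vector.

### 5.1 The generic set

Let $S^0$ solve (6) with $\lambda=0$. It does not depend on $h$ or $\varepsilon$. Put
$$
w_t(u)=\nabla_x\mathcal H(\nabla S^0_t(u),u).
$$
This vector field has no constant term, so $[w_t\cdot\nabla\psi]$ depends only on $[\psi]$. Let $\Phi_t$ be the fundamental matrix of the equation $\dot\psi=[w_t\cdot\nabla\psi]$ on $\mathcal J$. Define
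$$
\ell(t)=\Phi_t^{-1}[h(\nabla S_t^0)].
$$
This is a matrix with $M$ rows and one column $\ell^i$ for each component $h^i$ of $h$. Let $\varphi_t$ be the flow of $a$, and $\varphi_t^1$ its first component.

Let $\mathscr G_N$ be the set of models for which there are $\tau\in(0,T)$, $r_1,\dots,r_M\in(0,\tau)$ and $t_1,\dots,t_M\in(\tau,T)$ such that:

- **(R)** the vectors $\ell^1(r_j)$ form a basis of $\mathcal J$;
- **(O)** the Taylor polynomials $[\varphi^1_{t_j-\tau}(\bar x_\tau+\cdot)]$ form a basis of $\mathcal J$.

**Lemma 6.** The set $\mathscr G_N$ is open and dense in $\mathscr M$.

**Proof.** For fixed times, (R) and (O) say that two determinants are nonzero. These determinants depend continuously on the model, which proves openness.

For density we repeatedly use the following fact: if $A_0,A_1$ are square matrices and $A_1$ is invertible, then $A_0+cA_1$ is invertible for all small $c\ne0$.

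First perturb $a$ so that $a(x_0)\ne0$. Choose $\tau<T/2$ such that $\bar x$ is injective on $[0,2\tau]$. Jets of a function $g\in C_c^\infty$ can then be prescribed independently at finitely many points of this arc.

*Perturbing $b$.* With $J_t=\nabla\varphi_t(x_0)$ we have
$$
\nabla^2S^0_t(0)=J_t\Big(\int_0^tJ_r^{-1}\Sigma(\bar x_r)J_r^{-\top}dr\Big)J_t^\top .
$$
Choose distinct $q_1,\dots,q_d\in(0,\tau/2)$ and a vector field $g$ with $g(\bar x_{q_j})=J_{q_j}e_j$. Add $cg$ to the first column of $b$. For small $c\neq0$, the matrix $\nabla^2S^0_t(0)$ is then positive definite for all $t\ge\tau/2$.

*Perturbing $h$.* Choose distinct $r_j\in(\tau/2,\tau)$. Each formal map $u\mapsto\nabla S^0_{r_j}(u)-\bar x_{r_j}$ is invertible. We can therefore choose a scalar function $g$ such that the vectors $\Phi_{r_j}^{-1}[g(\nabla S^0_{r_j})]$ form a basis. Replacing $h^1$ by $h^1+cg$ gives (R).

*Perturbing $a$.* Choose distinct $t_j\in(\tau,2\tau)$. Choose a scalar function $g$, vanishing near $\bar x([0,\tau])$, such that the polynomials $[g\circ\varphi_{t_j-\tau}(\bar x_\tau+\cdot)]$ form a basis. For small $c$, the map $\Theta=\mathrm{id}+cg\,e_1$ is a diffeomorphism.

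Replace $a$ by $((\nabla\Theta)a)\circ\Theta^{-1}$, which tends to $a$ in $C_b^\infty$ as $c\to0$. The new flow is $\Theta\circ\varphi_t\circ\Theta^{-1}$. Near $\bar x_\tau$ its first component is $\varphi^1_t+cg\circ\varphi_t$, so (O) holds. The drift is unchanged near $\bar x([0,\tau])$, so (R) persists. ∎

By Baire's theorem, $\mathscr G=\bigcap_N\mathscr G_N$ is a dense $G_\delta$ set.

Fix a model in $\mathscr G_N$ and a filter satisfying hypothesis 1 or 2 of Theorem 2. Decreasing $\gamma$ if necessary, assume that $\omega:=\gamma-2N\in(0,2]$.

Put $B_t=Y_t-\int_0^th(\bar x_r)\,dr$. Then $dB=dI+(\pi_t(h)-h(\bar x_t))\,dt$. This drift is bounded, and it is $O(\eta)$ by Lemmas 4 and 5. By Girsanov's theorem, $B$ is a Brownian motion under a measure $\mathbb Q$ on $\mathcal Y_T$. Both $d\mathbb Q/d\mathbb P$ and its inverse have all moments bounded uniformly in $\varepsilon$. Thus $O(\cdot)$ has the same meaning under $\mathbb P$ and $\mathbb Q$.

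### 5.2 The cumulants encode a Gaussian vector

Let $\xi=\int_0^\tau\ell(t)\,dB_t\in\mathbb R^M$. Under $\mathbb Q$ it is Gaussian with covariance $\mathcal C=\int_0^\tau\ell\ell^\top dt$. This matrix is invertible by (R) and the continuity of $\ell$.

**Lemma 7.** There are deterministic affine maps $\mathcal A^\varepsilon$, with linear parts of norm at most $C\varepsilon^{-2N}$, such that $\xi=\mathcal A^\varepsilon(Z_\tau)+O(\eta)$.

**Proof.** Since $\lambda^2=\eta$, Gronwall applied rank by rank gives $\bar S-S^0=O(\eta)$. By Lemma 5, $\Delta:=S-S^0=O(\eta)$. Let $s^0$ be the coefficient sequence of $S^0$. Lemma 4 with $n=1$ gives
$$
\langle g\rangle=g(\nabla S^0)+\nabla g(\nabla S^0)\cdot\nabla\Delta+\eta\,T_1[g](s^0;u)+O(\eta^2).
$$
Insert this into (4) and use $dI=dB+O(\eta)\,dt$. For a bounded deterministic $f_t\in\mathcal J$ we get
$$
d[\Delta]=\big([w_t\cdot\nabla[\Delta]]+\eta f_t+O(\eta^2)\big)dt+\big(\eta[h(\nabla S^0)]+O(\eta^2)\big)\cdot dB .
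$$
By variation of constants, there is a deterministic vector $c^\varepsilon$ such that
$$
[S_\tau]=c^\varepsilon+\eta\,\Phi_\tau\xi+O(\eta^2).
$$
For $|\alpha|\le N$, Theorem 1 gives $s_\alpha(\tau)=\eta^{1-|\alpha|}Z_\alpha(\tau)+O(\eta^2)$. So we may take
$$
\mathcal A^\varepsilon(z)=\eta^{-1}\Phi_\tau^{-1}\big((\eta^{1-|\alpha|}z_\alpha)_\alpha-c^\varepsilon\big).\qquad∎
$$

### 5.3 An accurate filter must store this vector

Let $Z^{\tau,z}$ solve (9) starting from $z$ at time $\tau$. Define $\mathcal R^\varepsilon:\mathbb R^M\to\mathbb R^M$ by
$$
\mathcal R^\varepsilon_j(z)=\mathbb E_{\mathbb Q}\,Z^{\tau,z}_{e_1}(t_j),
$$
and put $\bar z_t=u\cdot\bar x_t\in\mathcal J$.

We use the standard theory of stochastic flows [16]. If the coefficients of an SDE have bounded derivatives of every positive order, its solution is smooth in the initial value. The derivatives have $L^p$ norms controlled by those bounds. The analogous statement holds for parameters.

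**Lemma 8.** For small $\varepsilon$ there are maps $\Lambda^\varepsilon:\mathbb R^M\to\mathbb R^M$, bounded together with each derivative uniformly in $\varepsilon$, such that $\Lambda^\varepsilon\circ\mathcal R^\varepsilon$ is the identity on a fixed ball around $\bar z_\tau$.

**Proof.** Each derivative of $\mathcal R^\varepsilon$ of positive order is uniformly bounded. As $\varepsilon\to0$, the coefficients of (9) converge uniformly to those obtained by setting $\rho=0$. Hence $\mathcal R^\varepsilon\to\mathcal R^0$ uniformly. The bound on second derivatives then gives $\nabla\mathcal R^\varepsilon\to\nabla\mathcal R^0$. By the inverse function theorem and a cutoff, it suffices to show that $\nabla\mathcal R^0(\bar z_\tau)$ is invertible.

Set $\rho=0$ and $dY=h(\bar x_t)\,dt+dB$ in (9). Then $\bar z_t$ is a solution. Both $\hat h^+$ and $h(\bar x_t)-\hat h|_{u=0}$ vanish at $\bar z_t$, so the drift terms involving $h$ vanish there to second order. By (5), the derivative of $\hat a$ at $\bar z_t$ in a direction $\psi\in\mathcal J$ is $\sum_{|\nu|\ge1}\partial^\nu a(\bar x_t)\,\partial^\nu\psi(u)/\nu!$. The stochastic integral has mean zero. Hence the mean $\psi_t$ of the first variation solves
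$$
\dot\psi_t(u)=\sum_{|\nu|\ge1}\frac{u\cdot\partial^\nu a(\bar x_t)}{\nu!}\,\partial^\nu\psi_t(u).\tag{12}
$$

Let $f_t=\varphi^1_{t_j-t}$, so that $\partial_tf_t=-a\cdot\nabla f_t$. Write $\psi(\partial)$ for the differential operator with symbol $\psi$. Leibniz's rule gives
$$
\psi(\partial)(a\cdot\nabla f)=\sum_{\nu}\frac{\partial^\nu a}{\nu!}\cdot(\partial^\nu\psi)(\partial)\nabla f .
$$
Differentiate $(\psi_t(\partial)f_t)(\bar x_t)$ in time. The term $\nu=0$ cancels the contribution of $\dot{\bar x}_t$, and the other terms cancel the contribution of (12). So this quantity is constant.

At $t=t_j$ it equals the $e_1$-coefficient of $\psi_{t_j}$. Therefore
$$
\nabla\mathcal R_j^0(\bar z_\tau)\psi=\big(\psi(\partial)\varphi^1_{t_j-\tau}\big)(\bar x_\tau).
$$
By (O), these $M$ linear forms on $\mathcal J$ are independent. ∎

For the competing filter, define similarly
$$
\mathcal E^\varepsilon_j(x)=\mathbb E_{\mathbb Q}\big[e_1\cdot\Psi^\varepsilon(t_j,U^{\tau,x}_{t_j})\big].
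$$
This map is uniformly Lipschitz. In case 2, each of its derivatives of positive order is uniformly bounded. By the Markov property under $\mathbb Q$,
$$
\mathcal E^\varepsilon_j(U_\tau)-\mathcal R_j^\varepsilon(Z_\tau)=\mathbb E_{\mathbb Q}\big[\tilde m^1_{t_j}-Z_{e_1}(t_j)\mid\mathcal Y_\tau\big].
$$
By Theorem 1 and the hypothesis, this is $O(\varepsilon^\gamma)$ in case 1. In case 2, Hölder's inequality bounds its $L^{3/2}(\mathbb Q)$ norm by $C\varepsilon^\gamma$.

Since $Z_\tau-\bar z_\tau=O(\eta)$, Lemma 8 gives $Z_\tau=\Lambda^\varepsilon(\mathcal R^\varepsilon(Z_\tau))+O(\varepsilon^j)$ for every $j$. Put $\Xi^\varepsilon=\mathcal A^\varepsilon\circ\Lambda^\varepsilon\circ\mathcal E^\varepsilon:\mathbb R^D\to\mathbb R^M$. Lemma 7 now yields
$$
\|\Xi^\varepsilon(U_\tau)-\xi\|_{L^p(\mathbb Q)}\le C_p\,\varepsilon^\omega,\tag{13}
$$
for all $p<\infty$ in case 1 and for $p=3/2$ in case 2.

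The Lipschitz constant of $\Xi^\varepsilon$ is at most $C\varepsilon^{-2N}$. In case 2, its derivatives of order $j\ge1$ are at most $C_j\varepsilon^{-2N}$.

### 5.4 The dimension argument

Suppose that $D<M$, and work under $\mathbb Q$. For $\theta\in\mathbb R^M$ with $|\theta|\le2$, replace $dB$ on $[0,\tau]$ by $dB+\ell^\top\mathcal C^{-1}\theta\,dt$. This changes $\xi$ to $\xi+\theta$. Let $U(\theta)$ be the resulting value of $U_\tau$, and put
$$
e(\theta)=\Xi^\varepsilon(U(\theta))-\xi-\theta .
$$
By (13), the Cameron–Martin theorem and Hölder's inequality,
$$
\sup_{|\theta|\le2}\|e(\theta)\|_p\le C_p\,\varepsilon^\omega,\tag{14}
$$
for all $p<\infty$ in case 1 and for $p=1$ in case 2.

**Case 1.** By Gronwall, $\|U(\theta)-U(\theta')\|_p\le C_p|\theta-\theta'|$. In particular, $U$ has a version continuous in $\theta$. With $\sigma=\omega/(2\gamma)$, (14) gives
$$
\|e(\theta)-e(\theta')\|_p\le C_p\min\big(\varepsilon^\omega,\ \varepsilon^{-2N}|\theta-\theta'|\big)\le C_p\,\varepsilon^{\omega/2}|\theta-\theta'|^\sigma .
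$$
Take $p>M/\sigma$. Kolmogorov's continuity estimate gives
$$
\Big\|\sup_{|\theta|\le1}|e(\theta)|\Big\|_p\le C\varepsilon^{\omega/2}.
$$

We now use the antipodal argument familiar from the theory of nonlinear widths [17]. Since $D<M$, the Borsuk–Ulam theorem provides, almost surely, a unit vector $\theta$ with $U(\theta)=U(-\theta)$. For this vector, $|e(\theta)-e(-\theta)|=2$. Thus $\sup_{|\theta|\le1}|e(\theta)|\ge1$ almost surely, a contradiction for small $\varepsilon$.

**Case 2.** Now $U(\theta)$ is smooth in $\theta$, and each of its derivatives is $O(1)$. Hence $\|\nabla^je(\theta)\|_1\le C_j\varepsilon^{-2N}$ for all $j\ge1$.

Along each coordinate axis, use a finite-difference formula for the first derivative that has step $r$ and is exact on polynomials of degree less than $j$. Taylor's formula and (14) give, for small $r$,
$$
\|\nabla e(0)\|_1\le C_j\big(r^{-1}\varepsilon^\omega+r^{j-1}\varepsilon^{-2N}\big).
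$$
Take $r=\varepsilon^{\omega/2}$ and $j$ large. The right side then tends to $0$ with $\varepsilon$.

On the other hand, $\nabla e(0)+\mathrm{Id}=\nabla\Xi^\varepsilon(U(0))\,\nabla U(0)$ has rank at most $D<M$. So $\nabla e(0)$ has operator norm at least $1$ almost surely, a contradiction.

In both cases $D\ge M_N$, which proves Theorem 2. The Corollary follows from Theorems 1 and 2. ∎
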